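\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\HY}{\mathbb{H}^2}
\newcommand{\eps}{\varepsilon}
\newcommand{\dep}{\operatorname{dp}}
\newcommand{\inj}{\operatorname{inj}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\diam}{\operatorname{diam}}

\title{Distances and Dirichlet Domains on Hyperbolic Surfaces\\ in Near-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A closed hyperbolic surface of genus $g$ is described by a Dirichlet domain with $\Theta(g)$ sides, yet the best known algorithm for the distance between two of its points takes $O(g^2)$ time. We give a deterministic $O(g\log g)$ algorithm. Within the same time we recenter the Dirichlet domain at any point and build a structure that answers distance queries from that point in $O(\log g)$ time. Both tasks previously took $O(g^2\log g)$ time. The bounds do not depend on the systole or the diameter, and no general position is assumed. As applications, we approximate the diameter within $\eps$ in $O(g^2\log g/\eps^2)$ time, saving a factor $g$, and we compute it exactly in time polynomial in $g$.
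\end{abstract}

\section{Introduction}

Every closed orientable surface of genus $g\ge2$ carries metrics of constant curvature $-1$, and these are the standard geometric models of such surfaces. To compute with one, we usually cut it open into a Dirichlet domain, a convex polygon of the hyperbolic plane with $\Theta(g)$ sides glued in pairs. Distances from the center can be read off this polygon. Other distances cannot, because a shortest path may leave and re-enter the polygon many times.

Several tools are now available for this representation. Despr\'e, Kolbe, Parlier, and Teillaud~\cite{DKPT} obtain a Dirichlet domain from any fundamental polygon. Delecroix, Despr\'e, Lanuel, Parlier, and Teillaud~\cite{DDLPT} construct $\eps$-nets, with a time bound that is superpolynomial in $g$. Kisfaludi-Bak and van Wordragen~\cite{KW} compute the thick--thin decomposition in $O(g^4\log g)$ time. The work closest to ours is that of Despr\'e, Gezalyan, and Pouget~\cite{DGP}. To our knowledge it has the best previous bound for each of the four problems below.

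Our first result concerns the distance between two points. In~\cite{DGP} it is computed in $O(g^2)$ time by adapting the algorithm of Chen and Han~\cite{CH} for polyhedra. We come within a logarithmic factor of the input size.

\begin{theorem}\label{thm:distance}
Given a Dirichlet domain $D$ of a closed hyperbolic surface $S$ of genus $g$, and lifts in $D$ of two points $\alpha,\omega\in S$, one can compute $d_S(\alpha,\omega)$ in $O(g\log g)$ time.
\end{theorem}

This is a special case of our second result. In~\cite{DGP}, recentering the domain and preparing single-source queries take $O(g^2\log g)$ time, and it is asked whether quadratic preprocessing is possible. Near-linear preprocessing suffices.

\begin{theorem}\label{thm:main}
Given $D$ and a lift $a\in D$ of $\alpha\in S$, one can compute in $O(g\log g)$ time the Dirichlet domain $D_a$ with its side pairings, together with a data structure that returns, for any $z\in D$, a lift of $\alpha$ nearest to $z$ in $O(\log g)$ time.
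\end{theorem}

The proof follows the wavefront that grows from $\alpha$. It changes combinatorially only $O(g)$ times, and the only changes that are hard to foresee are its head-on collisions with itself. We cut the wavefront into short pieces at roughly unit time steps. Outside very thin cylinders there are $O(g)$ pieces in all, because $S$ has area $O(g)$. A piece may contain many circular arcs, but if it is about to collide then all of them disappear soon afterwards, so we can afford to list them. To see which pieces are near each other we need a coarse atlas of $S$. We extract it in $O(g\log g)$ time from the one wavefront that the input does describe, the one growing from the center of $D$.

Our third result concerns the diameter. The approximation in~\cite{DGP} takes $O(g^3\log g/\eps^2)$ time and needs a triangulated net of the thick part as extra input. We save a factor $g$ and need only $D$.

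\begin{theorem}\label{thm:approx}
Given $D$ and $0<\eps\le1$, one can compute $\Lambda$ with $\diam(S)-\eps\le\Lambda\le\diam(S)$ in $O(g^2\log g/\eps^2)$ time.
\end{theorem}

Finally, the exact algorithm of~\cite{DGP} has a time bound exponential in $\diam(S)$, which is unbounded even for fixed $g$. Starting from a Dirichlet domain, this dependence can be removed. As in~\cite{DGP}, algebraic problems of constant size are counted here at unit cost.

\begin{theorem}\label{thm:exact}
Given $D$, one can compute $\diam(S)$ exactly in $g^{O(1)}$ time on a real RAM that can find the real roots of polynomials of bounded degree.
\end{theorem}

The proof uses a theorem of Przytycki~\cite{Prz} to count classes of shortest paths. Gao, Kisfaludi-Bak, and Lid\'on~\cite{GKL} used his results for the same purpose on polyhedral surfaces.

All our algorithms are deterministic. The constants are chosen to keep the proofs short and are very large, so we make no claim of practicality.

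After the preliminaries, Section~\ref{sec:sweep} shows how to follow a wavefront whose collisions are announced in advance, and Section~\ref{sec:atlas} builds the atlas. Section~\ref{sec:recenter} predicts the collisions and recenters the domain. Section~\ref{sec:queries} treats queries. Sections~\ref{sec:approx} and~\ref{sec:exact} treat the diameter.

\section{Preliminaries}

\subsection{Hyperbolic Surfaces and Dirichlet Domains}

Throughout, $S=\HY/\Gamma$ is closed and orientable, of area $4\pi(g-1)$. We write $d$ for the distance in $\HY$ and $B(x,r)$ for closed balls. A \emph{distance path} is a globally shortest path on $S$. We identify functions on $S$ with $\Gamma$-invariant functions on $\HY$.

For $o\in\HY$, the points of $\Gamma o$ are the \emph{sites} and their Voronoi cells are the \emph{tiles}. The tile of $o$ is the \emph{Dirichlet domain} $D_o$, a compact convex polygon with between $4g$ and $12g-6$ sides. Each side is $D_o\cap\gamma D_o$ for a unique \emph{side pairing} $\gamma$. The input consists of a center $c$, the polygon $D=D_c$, and its side pairings.

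Let $\tau\in\Gamma\setminus\{1\}$ have translation length $\ell$. The \emph{Fermi coordinates} $(\rho,\sigma)$ of a point are its signed distance to the axis of $\tau$ and the position of its projection on the axis. Then $\tau(\rho,\sigma)=(\rho,\sigma+\ell)$ and
\begin{equation}\label{eq:fermi}
\cosh d\bigl((\rho,\sigma),(\rho',\sigma')\bigr)=\cosh\rho\cosh\rho'\cosh(\sigma-\sigma')-\sinh\rho\sinh\rho'.
\end{equation}

\begin{lemma}[Twisting]\label{lem:twist}
The tile of a site $s$ lies in $\{|\sigma-\sigma(s)|\le\ell/2\}$. Hence $|\sigma(x)-\sigma(y)|\le N\ell$ if $x$ and $y$ are joined by a chain of $N$ successively intersecting tiles, possibly of different tilings.
\end{lemma}
\begin{proof}
By~\eqref{eq:fermi}, a point outside this region is closer to $\tau s$ or $\tau^{-1}s$ than to $s$.
\end{proof}

To \emph{normalize} a point is to move it into $\{|\sigma|\le\ell/2\}$ by a power of $\tau$. Repeated squaring and binary search do this in $O(\log(2+|\sigma|/\ell))$ time.

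\subsection{Collars}

\begin{definition}[Depth]
The \emph{depth} of $x$ is $\dep(x)=\max\{0,-\ln\sinh\inj(x)\}$, where $\inj$ is the injectivity radius.
\end{definition}

We use the collar theorem in the following form~\cite[Theorems 4.1.1 and 4.1.6]{Buser}. The set $\{\dep>0\}$ is a disjoint union of at most $3g-3$ open annuli, the \emph{collars}. The stabilizer of a lifted collar is generated by one element $\tau$. In the Fermi coordinates of $\tau$, this lift is $\{\sinh(\ell/2)\cosh\rho<1\}$, and on it
\[
e^{-\dep(x)}=\sinh(\ell/2)\cosh\rho(x)=\sinh\bigl(d(x,\tau x)/2\bigr).
\]
So $\dep$ is $1$-Lipschitz, and its superlevel sets in a lifted collar are convex. The \emph{parallel} through $x$, the closed curve on which $\rho$ is constant, has length $\ell\cosh\rho\le2e^{-\dep(x)}$. For $x,y$ in one collar, every path between them inside the collar has length at least $|\rho(x)-\rho(y)|$, while
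\begin{equation}\label{eq:collar}
d_S(x,y)\le|\rho(x)-\rho(y)|+e^{-\dep(x)}.
\end{equation}
A ball of bounded radius contains $O(1)$ lifts of any point of bounded depth. Two points of bounded depth at bounded distance are joined by a chain of $O(1)$ tiles, since $D_x\supset B(x,\inj(x))$.

\subsection{Wavefront Methods and the Model of Computation}

Wavefront propagation on polyhedra goes back to Mitchell, Mount, and Papadimitriou~\cite{MMP}. Their algorithm, like those of~\cite{CH,DGP}, treats each crossing of a wavefront arc with an edge separately. Hershberger and Suri~\cite{HS} avoid this in the plane by storing wavefronts in balanced trees and moving them through an auxiliary subdivision of linear size. Schreiber and Sharir~\cite{SS} extend that method to convex polytopes, storing unfolding maps in the trees, and Schreiber~\cite{Sch} extends it to some nonconvex ones. We borrow this representation of wavefronts, and our atlas plays the role of their subdivision. We construct it, and detect collisions, by different means. Producing new side pairings as products of adjacent ones is familiar from Voight's algorithm~\cite{Voight}.

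We use a real RAM with square roots and without rounding. Lengths are stored through their exponentials, angles as unit complex numbers, and isometries as matrices. A translate $\gamma x$ of a stored point is always kept together with $\gamma$.

\section{Sweeping a Dirichlet Domain}\label{sec:sweep}

Fix $o\in\HY$ and let $h(x)=d(x,\Gamma o)$. We call $h(x)$ the \emph{radius} of $x$.

\subsection{Supporting Lemmas}

The \emph{foot} of a side of $D_o$ is its point of smallest radius. A foot in the relative interior of its side is a \emph{saddle}. It is then the midpoint of $[o,\gamma o]$, where $\gamma$ is the side pairing, and we call $\gamma$ a \emph{saddle element}. The radii of saddles and of vertices of $D_o$ are \emph{critical}.

For noncritical $t>0$, the circle of radius $t$ about $o$ meets $D_o$ in disjoint \emph{arcs}, which we orient counterclockwise. For small $t$ the only arc is the whole circle. An arc that ends at $x\in D_o\cap\gamma D_o$ has \emph{label} $\gamma$ and is followed by the arc that starts at $\gamma^{-1}x$. This groups the arcs into \emph{cycles}. They project to the components of $\{h=t\}\subset S$, which are simple closed curves. Multiplying successive labels lifts a cycle to $\HY$. The product of all its labels is its \emph{holonomy}.

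As $t$ grows, we regard an arc $A$ as unchanged as long as it moves continuously and its ends stay on the same sides. It thus has a lifetime $(t_A^-,t_A^+)$, and limiting \emph{initial} and \emph{final positions}.

\begin{lemma}[Events]\label{lem:events}
The cycles change only in the following two ways.
\begin{enumerate}
\item At saddles $m$ and $\gamma^{-1}m$, the arcs through these points are cut. The part ending at each of them is joined to the part starting at the other, with labels $\gamma$ and $\gamma^{-1}$.
\item A maximal run of consecutive arcs shrinks to a point. Either it is a whole cycle, which disappears, or its two neighbors are joined, with the product of the intervening labels.
\end{enumerate}
There are $O(g)$ arcs over all radii, and every cycle produced by an event contains a new arc.
\end{lemma}
\begin{proof}
At a saddle the circle is tangent to the side, which gives the first change. At a vertex $v$ of the tiling, at least three nearest sites lie on a circle about $v$. The edge between two consecutive sites leaves $v$ along the bisector of their angular gap. So the radius decreases along this edge exactly when the gap is less than $\pi$, and otherwise it increases. At most one gap is at least $\pi$. An arc shrinks to $v$ in each tile whose two edges at $v$ both descend. If there is a rising edge, the arcs of its two tiles become adjacent along it. This is the second change. Each vertex or saddle of $D_o$ creates $O(1)$ arcs, and arcs that are newly joined are new.
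\end{proof}

Let $\phi_A(t)$ be the angle that $A$ subtends at $o$. An end of $A$ lying on a line at distance $p$ from $o$ makes the angle $\beta(t)=\arccos(\tanh p/\tanh t)$ with the perpendicular from $o$ to that line. This formula extends $\phi_A$ to a nonincreasing function on $(t_A^-,\infty]$, whose limit may be negative.

\begin{definition}[Weight]
Let $\lambda_A=8\sin\bigl(\tfrac14\max\{0,\phi_A(\infty)\}\bigr)$. The \emph{weight} of $A$ at radius $t$ is
\[
w_A(t)=\lambda_A\sinh t+4e^{t_A^--t}.
\]
The weight of a sequence of arcs is the sum of their weights.
\end{definition}

Unlike its length, the weight of a sequence is determined for all $t$ by two numbers, $\sum\lambda_A$ and $\sum e^{t_A^-}$.

\begin{lemma}[Weights]\label{lem:weights}
Let $A$ be an arc at a noncritical radius $t\ge1$.
\begin{enumerate}
\item[(a)] $\len A\le w_A(t)\le2\len A+4e^{t_A^--t}$.
\item[(b)] At an end of $A$, the segments to the two nearest sites make an angle of at most $w_A(t)$.
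\item[(c)] A cycle of weight at most $1$ is not contractible.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider an end of $A$, on a line at distance $p\le t_A^-$ from $o$. Let $u\ge t-p$ be its distance from the projection of $o$ to that line. Then $\cosh t=\cosh p\cosh u$ and $\sin\beta(t)=\sinh u/\sinh t$, while $\sin\beta(\infty)=1/\cosh p$. Hence
\[
\sinh t\,\sin\bigl(\beta(\infty)-\beta(t)\bigr)=\tanh p\,(\cosh u-\sinh u)\le e^{p-t}.
\]
The angle on the left is less than $\pi/2$. Summing over both ends gives $(\phi_A(t)-\phi_A(\infty))\sinh t\le\pi e^{t_A^--t}$. Since $\len A=\phi_A(t)\sinh t$, and $\phi\le8\sin(\phi/4)\le2\phi$ on $[0,2\pi]$, we get (a).

The angle in (b) is $2\psi$, where $\psi\le\pi/2$ and $\sin\psi=\sinh p/\sinh t\le e^{p-t}$. So it is at most $\pi e^{t_A^--t}$.

For (c), arcs have curvature $\coth t<2$, and (b) bounds the turn at each corner. The total absolute curvature of the cycle is therefore at most $3$. A contractible cycle would lift to a simple closed curve of $\HY$, whose total absolute curvature is at least $2\pi$ by Gauss--Bonnet.
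\end{proof}

\begin{definition}[Levels, pieces, markers]
Put $\delta=e^{-200}$. \emph{Levels} are noncritical radii $0=t_0<t_1<\cdots$ with $1\le t_{i+1}-t_i\le2$. At a positive level, a cycle is \emph{light} if its weight is less than $\delta/8$, and \emph{heavy} otherwise. Each cycle has a first arc, fixed until the cycle changes. Starting there, we cut it into \emph{pieces} as follows.
\begin{itemize}
\item If the next arc has weight $w>\delta$, cut it into $2^j$ equal pieces, with $j$ minimal such that $w\le2^j\delta$.
\item Otherwise, the next piece is the longest run of remaining arcs of total weight at most $\delta$.
\end{itemize}
The \emph{marker} of a piece is its starting point. Pieces and markers are heavy or light as their cycle is. Level $0$ has one heavy piece, the point $o$.
\end{definition}

We use the same words for lifts. Pieces have length at most $\delta$. The \emph{sites of a lifted piece} are the sites of the tiles that carry its arcs. A marker is regarded as a point of the tile of the first arc of its piece.

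For $x\in D_o$ with $t_i<h(x)\le t_{i+1}$, let $\mu(x)$ be the marker of a lifted piece of level $t_i$ that meets $[o,x]$, with ties broken by a fixed rule. Put $\mu(o)=o$, and extend $\mu$ equivariantly to points of other tiles. Then $d(x,\mu(x))\le3$. Let $\mu^*(x)$ be the first heavy marker among $\mu(x),\mu(\mu(x)),\dots$

\begin{lemma}[Heavy and light pieces]\label{lem:pieces}
For any choice of levels:
\begin{enumerate}
\item[(a)] There are $O(g)$ heavy pieces over all levels.
\item[(b)] Points of a cycle of weight at most $\delta$ have depth at least $200$. A light cycle is present at the previous level, unchanged and with weight less than $\delta$.
\item[(c)] The points $x$ and $\mu^*(x)$ are joined by a chain of $O(g)$ tiles. Either $d(x,\mu^*(x))\le3$, or both have depth at least $197$ and lie in the same lifted collar.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Two consecutive steps of the cutting consume weight more than $\delta$. So a heavy cycle of weight $W$ has $O(W/\delta)$ pieces, and it suffices to bound the total weight. The radial segments of length $1$ below an arc $A$ of level $t$ cover a part of $D_o$ of area $\phi_A(t)(\cosh t-\cosh(t-1))\ge\frac13\len A$. These parts have disjoint interiors, over all arcs and levels, so the total length is $O(g)$. The terms $4e^{t_A^--t_i}$ add up to $O(1)$ for each arc. Now apply Lemma~\ref{lem:weights}(a).

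(b) By Lemma~\ref{lem:weights}, such a cycle is a noncontractible loop of length at most $\delta$, so $\sinh\inj\le\delta$ on it. Every arc of a light cycle satisfies $t-t_A^->200$, so the cycle has not changed since the previous level. Its weight there was at most $e^2<8$ times as large.

(c) If $\mu(x)$ is light, then by (b) it and its iterates up to $\mu^*(x)$ are starting points of one lifted arc at successive levels. They have depth at least $200$ and successive ones are within distance $3$, so they lie in one lifted collar. In all cases, the tiles that carry the piece of $\mu(x)$ form the required chain.
\end{proof}

\subsection{The Sweep}

The \emph{sweep} is given $o$, but not $D_o$. It chooses the levels and \emph{visits} some of them in increasing order, starting with $t_0$. At a visited level its caller may \emph{submit} elements of $\Gamma$ and set \emph{alarms}, which are intervals of radii of length $30$. The caller has to ensure the following condition for every $i$.
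\begin{quote}
$(\mathrm H_i)$\quad Every saddle element whose saddle has radius at most $t_i+2$ is submitted at a level at most $t_i$.
\end{quote}

\begin{proposition}[Sweep]\label{prop:sweep}
If $(\mathrm H_0),\dots,(\mathrm H_i)$ hold, the sweep maintains the cycles correctly through level $t_{i+1}$. It visits every level that has a heavy piece or lies in an alarm already set, and lists the heavy pieces there. If all $(\mathrm H_i)$ hold and there are $O(g)$ submissions and alarms, it outputs $D_o$ and its side pairings in $O(g\log g)$ time. Within the part already swept, it finds each of the following in $O(\log g)$ time:
\begin{itemize}
\item the marker $\mu^*(x)$, for a given $x\in D_o$;
\item the $j$th site of a given piece;
\item the place of a given arc among the pieces of a visited level.
\end{itemize}
\end{proposition}
\begin{proof}
\textbf{Data.} One balanced search tree stores the current arcs in their order around $o$. Each cycle is stored in a balanced tree with parent pointers that supports splitting and concatenation. A node holds, for the arcs below it, their number, the product of their labels, the last label, $\sum\lambda_A$, and $\sum e^{t_A^-}$. A cycle also records the last level at which it was heavy, and its pieces at that level. Nodes have bounded in-degree, so all versions can be kept accessible with constant amortized overhead~\cite{DSST}.

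\textbf{Events.} A priority queue holds the zero of $\phi_A$ for each current arc $A$ that has one. It also holds $r=d(o,\gamma o)/2$ for each submitted $\gamma$, unless that radius has been passed. At each radius we first remove all vanishing arcs as in Lemma~\ref{lem:events}. Then, for each $\gamma$ of that radius, we test whether the midpoint $m$ of $[o,\gamma o]$ is interior to an arc. A saddle passes this test. Conversely, if $m$ passes it, then $D_o$ contains a circular arc around $m$ and has the bisector of $o$ and $\gamma o$ as its only supporting line at $m$, so $m$ is a saddle. We then cut and reconnect as in Lemma~\ref{lem:events}. Repeated submissions fail the test afterwards. The cost is $O(\log g)$ per arc or submission. By $(\mathrm H_j)$, no event in $(t_j,t_j+2]$ is missed.

\textbf{Levels.} The weight of a cycle is a convex function of $t$. When a cycle becomes light, we queue the later radius, if any, at which its weight returns to $\delta/8$. We also queue the start of each future alarm. After visiting $t$, let $t'$ be the first radius in the queue. Suppose that all cycles are light, $t$ lies in no alarm, and $t'>t+3$. Then we next visit $t'-1$. The skipped levels divide $[t,t'-1]$ into equal steps of length in $[1,2]$, and are never computed. In every other case we process the events up to $t+1$ and visit a radius in $(t+1,t+2)$ that precedes the next queued one. We stop when no arc remains. Each heavy piece, alarm, or queued radius accounts for $O(1)$ visited levels, so there are $O(g)$ of them.

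A cycle can be heavy at a visited level only if it was heavy at the previous one, has changed since, or has reached its queued radius. We inspect only those cycles, and find each piece by one tree search. By Lemma~\ref{lem:pieces}(a) the total time is $O(g\log g)$. The labels that occur are the side pairings, and intersecting their half-planes gives $D_o$.

\textbf{Searches.} To find $\mu^*(x)$, take the last visited level below $h(x)$. Find the arc in the direction of $x$, then its cycle, its rank, and its piece. The product of the labels from the start of that piece determines its lift. If the cycle is light, return the starting point of the same lifted first arc at the last heavy level. Skipped levels do not affect the answer, as all cycles are light and unchanged across them. The other two operations are searches by rank and by direction.
\end{proof}

\section{An Atlas of the Surface}\label{sec:atlas}

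\begin{definition}[Atlas]
An \emph{atlas} consists of the following data.
\begin{enumerate}
\item A set of $O(g)$ points of $S$, the \emph{anchors}. They have depth at most $103$ and are pairwise more than $1$ apart. Every point of depth at most $100$ is within distance $4$ of an anchor.
\item For one lift of each anchor, the list of all lifted anchors within distance $40$.
\item For each collar $C$ that reaches depth $40$, a lift $\tilde C$, a generator $\tau$ of its stabilizer, and a normalized lift in $\tilde C$ of each anchor of $C$ of depth at least $40$.
\end{enumerate}
The \emph{address} of $x\in\HY$ is the list of lifted anchors within distance $25$ of $x$. If $\dep(x)\ge70$, it also includes the collar $C$ of $x$ and an $\eta\in\Gamma$ such that $\eta x$ is a normalized point of $\tilde C$.
\end{definition}

Lifted anchors are separated by a positive constant, so the lists in item 2 and in an address have size $O(1)$. The same holds in item 3, because the part of a collar with depth in $[40,103]$ consists of at most two annuli of bounded diameter.

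\subsection{The Marker Graph}

Run the sweep with $o=c$, submitting all side pairings of $D_c$ at level $0$. Let $G^+$ be the $\Gamma$-invariant graph on the lifted markers whose edges join:
\begin{enumerate}
\item[(i)] the markers of consecutive pieces of a lifted cycle;
\item[(ii)] each marker $y$ of a positive level to $\mu(y)$;
\item[(iii)] $\mu(f)$ to $\gamma\mu(\gamma^{-1}f)$, for each side of $D_c$ with foot $f$ and side pairing $\gamma$, where $f$ and $\gamma^{-1}f$ are regarded as points of $D_c$.
\end{enumerate}
Define $G$ in the same way on the heavy markers only, with $\mu^*$ in place of $\mu$. Modulo $\Gamma$, the graph $G$ has size $O(g)$, and Proposition~\ref{prop:sweep} constructs it in $O(g\log g)$ time. Every edge of $G^+$ between heavy markers is an edge of $G$. If each light marker $y$ is replaced by $\mu^*(y)$, every edge of $G^+$ becomes an edge of $G$ or a pair of lifts of one marker.

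\begin{lemma}[Local connectivity]\label{lem:connect}
Any two lifted markers $y,y'$ are joined by a walk in $G^+$ whose vertices are within distance $7$ of $[y,y']$.
\end{lemma}
\begin{proof}
Consider triples $(x,V,i)$, where $V$ is a tile containing $x$ and $t_i\le h(x)\le t_{i+1}$. Project $x$ toward the site of $V$ onto level $t_i$. The projection lies in one lifted piece or in two consecutive ones. Call their markers the markers of the triple; they are within distance $3$ of $x$. When $x$ moves continuously with $V$ and $i$ fixed, these markers change only along edges of type (i).

\emph{Changing the tile.} Let $x$ lie on the side shared by $V$ and $V'$. Slide $x$ along this side toward its foot, until it reaches radius $t_i$ or the foot. In the first case the two projections now coincide. Otherwise an edge of type (iii) joins markers of the two triples. Along the side we have $\cosh h=\cosh p\cosh u$, in the notation of Lemma~\ref{lem:weights}. A slide from $u_1$ down to $u_2\ge0$ therefore satisfies $\cosh(u_1-u_2)\le\cosh u_1/\cosh u_2\le e^2$, and has length less than $3$. So the markers of $(x,V,i)$ and $(x,V',i)$ are joined by a walk within distance $6$ of $x$. At a vertex of the tiling, repeat this for the sides around it.

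\emph{Changing the level.} Let $h(x)=t_i$ with $i\ge1$. Start from $(x,V,i-1)$ and move $x$ along its piece to the marker $y''$ of that piece, changing tiles as above. The final triple has $\mu(y'')$ as a marker. An edge of type (ii) joins it to $y''$, which is a marker of $(x,V,i)$. This walk stays within distance $7$ of $x$.

Finally, cut $[y,y']$ into finitely many segments, each in one tile and between two consecutive levels, and concatenate the walks.
\end{proof}

\subsection{Construction and Complexity}

\begin{proposition}[Atlas]\label{prop:atlas}
An atlas and the address of $c$ can be computed in $O(g\log g)$ time.
\end{proposition}
\begin{proof}
\textbf{Step 1: finding the collars.} Call the first marker $y$ of a heavy cycle a \emph{seed} if the holonomy $\tau$ of the cycle satisfies $0<\sinh(d(y,\tau y)/2)\le e^{-14}$. Then $\dep(y)\ge14$, and $\tau$ stabilizes the lifted collar $\tilde C$ containing $y$. A noncontractible simple closed curve on $S$ is not a proper power~\cite[Proposition 1.4]{FM}, so $\tau$ generates the stabilizer.

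Every collar that reaches depth $40$ contains a seed. Indeed, its points $(\rho,\sigma)=(\pm6,0)$ are at distance $12$ on $S$, so one of them, $x$, has $h(x)\ge6$. Let $x'$ be the point $4$ units before $x$ on a distance path from the center. Both points have depth at least $30$. So $h>h(x)-1$ on the parallel of $x$, and $h<h(x)-3$ on the parallel of $x'$. Some level $t$ lies in $[h(x)-3,h(x)-1]$. The set $\{h=t\}$ separates the two parallels in the annulus between them, so one of its cycles lies in this annulus and goes around it. If that cycle is heavy, it gives a seed. If it is light, it gives a seed at its last heavy level, by Lemma~\ref{lem:pieces}(b).

From each seed not yet reached, search $G$ inside $\tilde C$, keeping only the first lift found of each marker. We claim that the search reaches every heavy marker of $C$ of depth at least $14$. Take a lift $y'\in\tilde C$ of such a marker. The segment $[y,y']$ has depth at least $14$, so the walk of Lemma~\ref{lem:connect} has all its vertices in $\tilde C$. This remains true after each light marker is replaced by its image under $\mu^*$, by Lemma~\ref{lem:pieces}. Successive vertices are then adjacent in $G$ or are lifts of one marker. Since lifts of one marker in $\tilde C$ differ by a power of $\tau$, the claim follows by induction along the walk.

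Each collar is thus searched at most once, for a total time of $O(g)$. We now know the depth of every marker reached, and all other heavy markers have depth less than $40$. Put $\sigma=0$ at the seed. A lift found by the search is $O(g)$ edges away from the seed, so it is joined to the seed by a chain of $O(g^2)$ tiles. By Lemma~\ref{lem:twist} it can be normalized in $O(\log g)$ time.

\textbf{Step 2: choosing the anchors.} While some marker of depth at most $103$ is uncovered, make it an anchor. From a lift $q$ of it, search $G$ inside $B(q,47)$, this time keeping all lifts. Declare the markers found within distance $1$ of $q$ covered.

The ball has depth at most $150$, so all markers in it are heavy. By Lemma~\ref{lem:connect}, the search finds every lifted marker within distance $40$ of $q$. This gives the separation of the anchors and the lists in item 2. A point $x$ of depth at most $100$ is within distance $3$ of $\mu(x)$, hence within distance $4$ of an anchor. A lifted marker has $O(1)$ lifted anchors within distance $47$, so all searches together scan each edge of $G/\Gamma$ only $O(1)$ times. Finally, $c$ is a heavy marker, so the two steps also give its address.
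\end{proof}

\begin{lemma}[Addresses]\label{lem:address}
Consider a sweep whose center $o$ has a known address. At an extra cost of $O(g\log g)$, the address of any point of $D_o$ already swept can be found in $O(\log g)$ time.
\end{lemma}
\begin{proof}
We store the address of each heavy marker as it is created. It then suffices to derive the address of $x$ from that of $y=\mu^*(x)$, and we use Lemma~\ref{lem:pieces}(c).

Suppose $\dep(y)\le100$. Then $d(x,y)\le3$, and we know a lifted anchor $q$ within distance $7$ of $x$. Its list contains all lifted anchors within distance $25$ of $x$. If $\dep(x)\ge70$, then $q$ has depth at least $63$ and lies in the same lifted collar, and $|\sigma(x)-\sigma(q)|=O(\ell)$. So item 3 of the atlas lets us detect this case and normalize $x$.

Suppose $\dep(y)>100$. Then $x$ lies in the same lifted collar, at depth at least $97$, and $|\sigma(x)-\sigma(y)|=O(g\ell)$. We normalize $x$ in $O(\log g)$ time. The lifted anchors within distance $25$ of the normalized point have the form $\tau^jq$, with $q$ one of the $O(1)$ lifts in item 3. For each $q$, by~\eqref{eq:fermi}, the relevant $j$ form a bounded interval that is empty or meets $\{-1,0,1\}$.
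\end{proof}

\section{Recentering a Dirichlet Domain}\label{sec:recenter}

\subsection{Algorithm Description}

From now on $o=a$, so $h$ is the distance from $\alpha$ on $S$. We run a second sweep and must find its saddle elements in time.

As the sweep passes an anchor $q$, we give $q$ a \emph{stamp} $T(q)$, which approximates $h(q)$. The \emph{entries} of a collar are its anchors of depth at least $40$, and also $\alpha$ if it lies in the collar at depth more than $100$. In that case we put $T(\alpha)=0$. For a point $x$ on an arc with site $s$, let $x^+$ be the point $13$ units beyond $x$ on the ray from $s$. The following test detects that a piece is heading into territory already swept.

\begin{definition}[Doomed piece]
A piece of level $t$ with marker $y$ is \emph{doomed} in either of these cases:
\begin{itemize}
\item $\dep(y)<70$, and a stamped anchor has a lift within distance $4$ of $y^+$;
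\item $\dep(y)\ge70$, and a stamped entry $q$ of its collar satisfies $T(q)+|\rho(q)-\rho(y^+)|\le t$.
\end{itemize}
\end{definition}

Given the address of $y$, the test takes constant time. Algorithm~\ref{alg:recenter} lists sites only for doomed pieces.

\begin{algorithm}[ht]
\caption{Recentering}\label{alg:recenter}
\KwIn{The Dirichlet domain $D_c$ and a point $a\in D_c$.}
\KwOut{The Dirichlet domain $D_a$.}

\textbf{Initialize.} Compute an atlas and the address of $a$, and start a sweep centered at $a$. If $\dep(a)<70$, submit all $\gamma\ne1$ with $d(a,\gamma a)\le30$. Otherwise submit the two generators of the stabilizer of the lifted collar of $a$.

\For{each visited level $t$}{
\textbf{(a) Stamp.} Put $T(q)=t$ for each unstamped anchor $q$ within distance $3$ of a heavy marker of level $t$.

\textbf{(b) Set alarms.} For each new pair $q,q'$ of stamped entries of one collar, set the alarm $[t^*-15,t^*+15]$ for that collar, where $t^*=\frac12\bigl(T(q)+T(q')+|\rho(q)-\rho(q')|\bigr)$.

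\textbf{(c) Examine.} Test which heavy pieces are doomed. Do the same for the light pieces in each collar that has an alarm containing $t$.

\textbf{(d) Collect sites.} Start with empty buckets. For each doomed piece, with marker $y$, and each lifted anchor $\gamma q$ within distance $7$ of $y$, apply $\gamma^{-1}$ to the sites of the piece and put them in the bucket of $q$. If $\dep(y)\ge70$, also move the piece into $\tilde C$ by its address, and put all $\langle\tau\rangle$-translates of its sites with $|\sigma|\le\ell$ in the bucket of $C$.

\textbf{(e) Submit.} Compute a Euclidean Delaunay triangulation of each nonempty bucket in the Poincar\'e disk. For each edge $\{\gamma_1a,\gamma_2a\}$, submit $\gamma_1^{-1}\gamma_2$ and its inverse.
}
\Return the output of the sweep.
\end{algorithm}

\subsection{Correctness and Complexity}

In the next three lemmas, $t$ is a level through which the sweep is correct. An anchor $q$ with $h(q)\le t$ is then stamped, because $\mu(q)$ is a heavy marker within distance $3$ of $q$, of level at most $h(q)$. It follows that every stamped anchor or entry satisfies
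\begin{equation}\label{eq:stamp}
T(q)\le h(q)\le T(q)+3.
\end{equation}

\begin{lemma}[Entering a collar]\label{lem:entry}
Consider a distance path from $\alpha$ to a point $z$ of depth at least $50$. Let its longest final subpath of depth at least $50$ start at $z_0$ and have length $u$. Then $u-1\le|\rho(z)-\rho(z_0)|\le u$. If $h(z_0)\le t-4$, the collar has a stamped entry $q$ with
\[
|\rho(q)-\rho(z_0)|\le4\qquad\text{and}\qquad h(z_0)-7\le T(q)\le h(z_0)+4.
\]
\end{lemma}
\begin{proof}
The subpath is a distance path inside the collar, so the first claim follows from~\eqref{eq:collar}. If $\dep(z_0)>100$, then $z_0=\alpha$ is itself an entry. Otherwise take an anchor within distance $4$ of $z_0$. It has depth at least $46$, and~\eqref{eq:stamp} applies.
\end{proof}

\begin{lemma}[The test]\label{lem:test}
Let $P$ be a lifted piece of level $t\ge1$ with marker $y$. Then $d(x^+,y^+)\le1$ for every point $x$ of every arc of $P$. If $h(y^+)\le t-8$, then $P$ is doomed. If $P$ is doomed, then $h(y^+)\le t+7$.
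\end{lemma}
\begin{proof}
Along an arc, $x^+$ moves $\sinh(t+13)/\sinh t\le2e^{13}$ times as fast as $x$. At a corner of angle $\psi$ it jumps by at most $\psi\sinh13$. The corners inside $P$ have total angle at most $\delta$, by Lemma~\ref{lem:weights}(b). So $d(x^+,y^+)\le3e^{13}\delta<1$.

If $\dep(y)<70$, then $\dep(y^+)<83$, so some anchor is within distance $4$ of $y^+$. It is stamped if $h(y^+)\le t-8$. Conversely, a stamped anchor this close gives $h(y^+)\le t+7$, by~\eqref{eq:stamp}.

If $\dep(y)\ge70$, then $y^+$ lies in the same collar, at depth at least $57$. If $h(y^+)\le t-8$, Lemma~\ref{lem:entry} gives an entry with
\[
T(q)+|\rho(q)-\rho(y^+)|\le h(z_0)+4+u+4=h(y^+)+8\le t.
\]
Conversely, an entry that passes the test gives $h(y^+)\le t+4$, by~\eqref{eq:collar} and~\eqref{eq:stamp}.
\end{proof}

\begin{lemma}[No saddle is missed]\label{lem:saddle}
Let $t\ge13$, and let $m$ be a saddle of radius $r\in(t,t+2]$ with saddle element $\gamma$. Then level $t$ is visited, and $\gamma$ is submitted there.
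\end{lemma}
\begin{proof}
Let $s=a$ and $s'=\gamma a$. The segments $[s,m]$ and $[s',m]$ cross level $t$ in lifted pieces $P$ and $P'$, which have $s$ and $s'$ among their respective sites. Their markers are within distance $3$ of $m$. Let $x$ be the crossing point on $P$. Since $t+13<2r$, the point $x^+$ lies on $[s,s']$, at distance $2r-t-13\le t-9$ from $s'$. By Lemma~\ref{lem:test}, $P$ is doomed. So is $P'$, by symmetry. We show that both are examined and that one bucket receives a translate of $\{s,s'\}$.

\textbf{Case 1: $\dep(m)\le100$.} Both pieces are heavy, so the level is visited and they are examined. A lifted anchor within distance $4$ of $m$ is within distance $7$ of both markers. Its bucket receives the pair.

\textbf{Case 2: $\dep(m)>100$.} Apply Lemma~\ref{lem:entry} to the two distance paths that end at $m$, obtaining $z_0,u$ and $z_0',u'$. We have $u,u'\ge\min\{50,r\}\ge13$. So $h(z_0)=r-u\le t-4$, and likewise for $z_0'$, and the lemma provides stamped entries $q,q'$.

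We claim that $\rho(m)$ lies between $\rho(z_0)$ and $\rho(z_0')$. Suppose instead that both exceed $\rho(m)$; the other case is symmetric. Let $m_1,m_1'$ be the points at distance $1$ from $m$ on the two paths. By~\eqref{eq:collar}, $|\rho(m_1)-\rho(m)|\ge0.9$. Also $\rho(m_1)\ge\rho(z_0)-(u-1)\ge\rho(m)$. Hence $\rho(m_1)\ge\rho(m)+0.9$, and the same holds for $m_1'$. Along any geodesic, $\sinh\rho$ satisfies $f''=f$. Therefore
\[
2\cosh1\,\sinh\rho(m)=\sinh\rho(m_1)+\sinh\rho(m_1')\ge2\sinh(\rho(m)+0.9).
\]
Expanding the right side shows that this is impossible, since $\sinh0.9>\cosh1-\cosh0.9>0$. This proves the claim.

Lemma~\ref{lem:entry} now gives
\[
-10\le|\rho(q)-\rho(q')|-(u+u')\le8,\qquad -14\le T(q)+T(q')-(2r-u-u')\le8.
\]
So the alarm of the pair $q,q'$ has $r-12\le t^*\le r+8$, and it contains $t$. It was set at a level at most $t$. Hence level $t$ is visited and both pieces are examined. Translate the configuration so that $m$ is a normalized point of $\tilde C$. By Lemma~\ref{lem:twist}, both sites then have $|\sigma|\le\ell$. Both markers lie in $\tilde C$ at depth more than $97$, so these lifts of $P$ and $P'$ differ from those used in step (d) by powers of $\tau$. The bucket of $C$ receives the pair.

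In both cases, $B(m,r)$ is a Euclidean disk that contains no site other than $s$ and $s'$. So the pair is an edge of every Delaunay triangulation of its bucket, and $\gamma$ is submitted.
\end{proof}

\begin{theorem}[Recentering]\label{thm:recenter}
Algorithm~\ref{alg:recenter} computes $D_a$ and its side pairings in $O(g\log g)$ time.
\end{theorem}
\begin{proof}
Steps (c)--(e) are needed, and performed, only at levels $t\ge13$.

\textbf{Correctness.} The initial submission contains every saddle element whose saddle has radius at most $15$. If $\dep(a)<70$ this holds by definition. The $O(1)$ elements are read from the list of an anchor $q$ within distance $4$ of $a$, since $d(q,\gamma q)\le38$ for each of them. If $\dep(a)\ge70$, any $\gamma$ with $d(a,\gamma a)\le30$ stabilizes the lifted collar of $a$. By Lemma~\ref{lem:twist}, only the two generators of the stabilizer can be side pairings. Thus $(\mathrm H_i)$ holds when $t_i<13$. For larger levels it follows by induction on $i$, from Proposition~\ref{prop:sweep} and Lemma~\ref{lem:saddle}.

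\textbf{Examined pieces.} A collar has $O(1)$ entries, hence $O(1)$ alarms, and these contain $O(1)$ levels. When a cycle turns light, we add it to a list kept for its collar, in which it stays as long as it is light. This happens $O(g)$ times, because the cycle had a heavy piece at the previous level. We scan the list of a collar at each level in one of its alarms, discarding cycles that have since changed or become heavy. So $O(g)$ pieces are examined in all, each in $O(\log g)$ time by Lemma~\ref{lem:address}.

\textbf{Collected sites.} A piece that is part of a single arc has one site. Any other piece consists of whole arcs. Let $A\subset D_a$ be such an arc in a doomed piece of level $t$. By Lemma~\ref{lem:test}, every $x\in A$ has $h(x^+)\le t+8<d(a,x^+)$, so $x^+\notin D_a$. Consider the sector of $D_a$ cut out by the rays from $a$ through $A$. Its farthest point $v$ from $a$ has radius in $(t,t+13)$. The two bounding rays leave $D_a$ at radius $t$, so $v$ lies strictly between them. Hence $v$ is a local maximum of $h$ on $D_a$, and so a vertex. Different arcs of one level give different vertices, and a vertex arises in this way from at most $13$ levels. The doomed pieces therefore have $O(g)$ sites in total.

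Each of these sites contributes $O(1)$ points to the buckets. They are found in $O(\log g)$ time, by Proposition~\ref{prop:sweep} and Lemma~\ref{lem:twist}. The triangulations thus take $O(g\log g)$ time and produce $O(g)$ submissions. Propositions~\ref{prop:sweep} and~\ref{prop:atlas} bound the remaining work.
\end{proof}

\section{Handling Distance Queries}\label{sec:queries}

A query point is given in $D_c$, and we must locate it in the tiling by translates of $D_a$. Many tiles may pass near one anchor, so we do not list them. We group them into strips, represented by the trees that the sweep has already stored.

\subsection{Query Data Structure}

Let $X$ be a convex polygon with $O(1)$ sides, and let $\mathcal P$ be a set of lifted pieces of one level, contained in the interior of $X$. Suppose that some arcs of the pieces with two or more arcs are \emph{flagged}, including every such arc whose initial or final position meets $X$. Let $N=O(g)$ be the number of pieces plus the number of flagged arcs.

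\begin{lemma}[Strips]\label{lem:strips}
In $O(N\log g)$ time one can build a structure that, given $z\in X$, returns a site in $O(\log g)$ time. The site is nearest to $z$ whenever some site nearest to $z$ is a site of a piece of $\mathcal P$.
\end{lemma}
\begin{proof}
Call an arc \emph{plain} if it is unflagged and its piece has at least two arcs. Let $A$ be plain, with tile $V$, and let $W\subset V$ be the region that $A$ sweeps during its lifetime. The boundary of $W$ consists of the initial and final positions of $A$, which miss $X$, and two segments of sides of $V$. These segments meet the interior of $X$ and have their endpoints outside $X$. So they cut $X$ in two disjoint chords. The part of $X$ strictly between the chords is connected, contains interior points of $A$, and misses $\partial W$. It therefore lies in $W$. Since $V$ is convex, $V\cap X$ is exactly the closed part of $X$ between the two chords. In particular $V\cap X\subset W$, so different plain arcs belong to different tiles.

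Now take a maximal run of plain arcs in one piece. The regions of consecutive arcs lie on opposite sides of their common chord. So the chords are linearly ordered, and the union of the regions is the \emph{strip} of $X$ between the first and last chords. There are $O(N)$ strips. In the Klein model they are convex polygons with $O(1)$ sides and disjoint interiors, and we preprocess them for point location~\cite{Kir}. Given $z$ in a strip, we find its tile by descending the stored tree of the cycle, within the range of ranks of the run. We multiply labels on the way down, and compare $z$ with the chord that separates the two children of the current node. This takes constant time per node.

The other sites of the pieces number $O(N)$. We list them, compute their Voronoi diagram, and preprocess it for point location. This takes $O(N\log g)$ time, since in the Klein model the diagram is the projection of a lower envelope of $O(N)$ affine functions. A query uses a strip containing $z$ if there is one, and this diagram otherwise.
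\end{proof}

\subsection{Correctness and Complexity}

\begin{proof}[Proof of Theorems~\ref{thm:distance} and~\ref{thm:main}]
Run Algorithm~\ref{alg:recenter}. The address of a query $z\in D_c$ is found in $O(\log g)$ time from the first sweep, by Lemma~\ref{lem:address}.

\textbf{Case 1: $\dep(z)\le100$.} For a lifted anchor $q$, let $t_q$ be the last level that is at most $\max\{0,T(q)-5\}$. By~\eqref{eq:stamp}, every $p\in B(q,5)$ satisfies $t_q\le h(p)\le t_q+15$. So the segment from $p$ to any nearest site meets level $t_q$ within distance $20$ of $q$. Let $\mathcal P_q$ be the set of lifted pieces of level $t_q$ whose markers are within distance $21$ of $q$. Then
\begin{equation}\label{eq:cover}
\text{every site nearest to a point of $B(q,5)$ is a site of a piece of $\mathcal P_q$.}
\end{equation}
These pieces are heavy. The sets $\mathcal P_q$, for one lift $q$ of each anchor, are read from the addresses of the heavy markers. Each piece occurs $O(1)$ times in them.

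Choose a convex polygon $X_q$ with $O(1)$ sides such that $B(q,22)\subset X_q\subset B(q,23)$. Let $A$ be an arc of a piece of $\mathcal P_q$ that has at least two arcs. The distance from its site to any point of $X_q$ is within $45$ of $t_q$. Since $w_A(t_q)\le\delta$, we have $t_A^-<t_q-200$, and the initial position misses $X_q$. So it suffices to flag $A$ when $t_A^+\le t_q+45$. We place these flags by looking up every arc at the $O(1)$ visited levels in the last $45$ units of its lifetime. There are $O(g)$ flags in all, so the structures of Lemma~\ref{lem:strips} for all $(X_q,\mathcal P_q)$ take $O(g\log g)$ time to build. The address of $z$ translates it into some $B(q,4)$, where~\eqref{eq:cover} guarantees a correct answer.

\textbf{Case 2: $\dep(z)>100$.} For each collar $C$ that exceeds depth $100$, let $p_+,p_-\in\tilde C$ be the two points of depth $100$ with $\sigma=0$. Let $q_\pm$ be a lifted anchor within distance $4$ of $p_\pm$, and let $X_C$ be the convex hull of $X_{q_+}\cup X_{q_-}$. It contains all normalized points of $\tilde C$ of depth at least $100$, and its own points have depth at least $73$.

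Any position of an arc that meets $X_C$ lies entirely in $\tilde C$, at depth at least $70$. Indeed, let $s$ be its site and $r$ its radius. By Lemma~\ref{lem:twist}, its points in $\tilde C$ of depth at least $70$ are within $e^{-70}$ of the geodesic $\{\sigma=\sigma(s)\}$, which passes through $s$. So they are within $2e^{-70}$ of one of the two points of that geodesic at distance $r$ from $s$. No connected set of such points extends from depth $73$ to depth $70$.

It therefore suffices to flag an arc for $C$ when the starting point of its initial or final position lies in $C$ at depth at least $70$. Lemma~\ref{lem:address} decides this, and each arc is flagged for at most two collars. We apply Lemma~\ref{lem:strips} to $(X_C,\mathcal P_{q_+})$ and to $(X_C,\mathcal P_{q_-})$. Over all collars this takes $O(g\log g)$ time.

The address of $z$ translates it to a normalized point of $\tilde C$. Let $s$ be a nearest site. By Lemma~\ref{lem:twist}, $[s,z]$ lies in $\{|\sigma|\le\ell\}$. If this segment stays at depth more than $100$, then $s$ is one of at most three lifts of $\alpha$, known from the address of $a$. Otherwise the segment passes within $2e^{-100}$ of $p_+$ or $p_-$, and so meets $B(q_+,5)$ or $B(q_-,5)$. By~\eqref{eq:cover}, one of the two structures then answers correctly. We return the nearest of these at most five candidates.

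Together with Theorem~\ref{thm:recenter}, this proves Theorem~\ref{thm:main}. A single query gives Theorem~\ref{thm:distance}.
\end{proof}

The source and the query were used only through their addresses. The same bounds therefore hold for any points of $\HY$ whose addresses are known.

\section{Approximate Diameter Computation}\label{sec:approx}

As in~\cite{DGP}, we evaluate $F(x)=\max_y d_S(x,y)$ on a net and treat the thin cylinders separately. The function $F$ is $1$-Lipschitz. Its value at $x$ is the largest radius of a vertex of $D_x$, so one evaluation takes $O(g\log g)$ time.

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Put $H=100+\ln(1/\eps)$, and call the components of $\{\dep\ge H\}$ \emph{tubes}.

\textbf{Outside the tubes.} For each anchor $q$, choose $O(\eps^{-2})$ points that are $\eps$-dense in $B(q,4)$. In each half of a collar, cover the depths between $100$ and $H$ by parallels spaced $\eps/2$ apart, with points at most $\eps/2$ apart on each. There are $O(\eps^{-1}\log(2/\eps))$ parallels, and the $j$th has length $O(e^{-j\eps/2})$. So each collar receives $O(\eps^{-2})$ points. All addresses are obtained as in the proof of Lemma~\ref{lem:address}, from a nearby anchor or from normalized coordinates. We evaluate $F$ at these $O(g/\eps^2)$ points. If a diameter pair has a point outside the tubes, the largest value is at least $\diam(S)-\eps$.

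\textbf{Inside the tubes.} Choose one point on each boundary parallel of each tube. Theorem~\ref{thm:main} gives all distances between these $O(g)$ points in $O(g^2\log g)$ time. For $x$ in a tube $U$ and $y$ in a tube $U'$, let $f(x,y)$ be the minimum of
\[
|\rho(x)-\rho(p)|+d_S(p,p')+|\rho(p')-\rho(y)|
\]
over the chosen points $p$ of $U$ and $p'$ of $U'$. If $U=U'$, include $|\rho(x)-\rho(y)|$ in the minimum as well. By~\eqref{eq:collar}, $d_S\le f+2e^{-H}$. Conversely, a distance path from $x$ to $y$ either stays in one tube, or first leaves $U$ and last enters $U'$ within distance $e^{-H}$ of chosen points. So $d_S\ge f-2e^{-H}$.

For fixed $U,U'$, the function $f$ is a minimum of at most five affine functions of $(\rho(x),\rho(y))$, where we assume $\rho(x)\le\rho(y)$ if $U=U'$. Maximizing it is a linear program of constant size. We take the best pair over all $O(g^2)$ choices of tubes and compute its true distance. If a diameter pair lies in the tubes, this distance is at least $\diam(S)-4e^{-H}\ge\diam(S)-\eps$.

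We return the largest distance found in the two steps.
\end{proof}

\section{Exact Diameter Computation}\label{sec:exact}

\subsection{Counting the Relevant Isometries}

Call $\gamma\in\Gamma$ \emph{relevant} if $[x,\gamma y]$ projects to a distance path for some $x,y\in D$. There are finitely many such elements. We use two published facts.
\begin{itemize}
\item Each side of $D$ is a concatenation of at most two lifted distance paths~\cite[Proposition 4]{DKT}.
\item On a punctured oriented surface of Euler characteristic $\chi<0$, a family of essential simple arcs between punctures, pairwise nonhomotopic and pairwise meeting at most once, has at most $2|\chi|(|\chi|+1)$ members~\cite[Theorem 1.2]{Prz}.
\end{itemize}
Recall also that two interior points of a distance path are joined by no distance path other than its subpath.

\begin{lemma}[Relevant isometries]\label{lem:relevant}
There are $O(g^4)$ relevant elements.
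\end{lemma}
\begin{proof}
Subdivide the sides of $D$ into distance paths, consistently with the side pairings. This splits $\partial D$ into $O(g)$ cells, each a point or an open segment. Their projections to $S$ are pairwise equal or disjoint. For each relevant $\gamma\ne1$ there are cells $E,E'$ and a lifted distance path, possibly a single point, from $E$ to $\gamma E'$. Fix $E$ and $E'$, and choose one such path for each $\gamma$ that has one. We show that there are $O(g^2)$ of these elements.

If $E$ and $E'$ have the same projection, the path runs inside it. Then $\gamma E'=E$, which determines $\gamma$.

Otherwise, take compact connected subsets $J,J'$ of the two projections that contain all the endpoints. A distance path meets each of $J,J'$ in a connected set. So we can trim the paths, without changing their elements $\gamma$, until they meet $J\cup J'$ only at their ends. They become simple arcs between the two punctures of $S\setminus(J\cup J')$, a surface with $|\chi|=2g$. Homotopic arcs have the same $\gamma$, since $J$ and $J'$ are contractible. If two of the arcs meet twice, they share a subsegment. They then coincide, because both follow one geodesic in each direction until it first meets $J\cup J'$. Przytycki's bound completes the proof.
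\end{proof}

\subsection{Algorithm and Runtime}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
We maintain a set $\Delta$ of relevant elements, starting from $\{1\}$. The function $f_\Delta(x,y)=\min_{\gamma\in\Delta}d(x,\gamma y)$ is an upper bound for $d_S$ on $D\times D$. In each round we find a maximizer $(x,y)$ of $f_\Delta$, and use Theorem~\ref{thm:main} to find $\gamma$ with $d(x,\gamma y)=d_S(x,y)$. If $d_S(x,y)=f_\Delta(x,y)$, this value is the diameter. Otherwise $\gamma$ is relevant and not in $\Delta$, and we add it. By Lemma~\ref{lem:relevant} there are $O(g^4)$ rounds.

A round maximizes $\lambda$ subject to $x,y\in D$ and $1\le\lambda\le\cosh d(x,\gamma y)$ for all $\gamma\in\Delta$. These conditions define a compact subset of $\mathbb R^5$ by $O(g^4)$ polynomial inequalities of bounded degree. In fixed dimension and degree, a cylindrical algebraic decomposition takes polynomially many operations, and its sample points have bounded algebraic degree over the coefficients~\cite[Chapter 11]{BPR}. With $\lambda$ as the first coordinate, a feasible sample point with the largest $\lambda$ is a maximizer.
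\end{proof}

\begin{thebibliography}{99}

\bibitem{BPR} S. Basu, R. Pollack, and M.-F. Roy. \emph{Algorithms in Real Algebraic Geometry}. Springer, 2nd edition, 2006.

\bibitem{Buser} P. Buser. \emph{Geometry and Spectra of Compact Riemann Surfaces}. Birkh\"auser, 2010.

\bibitem{CH} J. Chen and Y. Han. Shortest paths on a polyhedron, part I: Computing shortest paths. \emph{Internat. J. Comput. Geom. Appl.}, 6(2):127--144, 1996.

\bibitem{DDLPT} V. Delecroix, V. Despr\'e, C. Lanuel, H. Parlier, and M. Teillaud. Computing an $\eps$-net of a closed hyperbolic surface. arXiv:2608.24497, 2026.

\bibitem{DGP} V. Despr\'e, A. H. Gezalyan, and M. Pouget. The hyperbolic surface distance, diameter, and Dirichlet problems. arXiv:2609.09549, 2026.

\bibitem{DKPT} V. Despr\'e, B. Kolbe, H. Parlier, and M. Teillaud. Computing a Dirichlet domain for a hyperbolic surface. In \emph{Proc. 39th SoCG}, pages 27:1--27:15, 2023.

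\bibitem{DKT} V. Despr\'e, B. Kolbe, and M. Teillaud. Representing infinite periodic hyperbolic Delaunay triangulations using finitely many Dirichlet domains. \emph{Discrete Comput. Geom.}, 72(1):1--28, 2024.

\bibitem{DSST} J. R. Driscoll, N. Sarnak, D. D. Sleator, and R. E. Tarjan. Making data structures persistent. \emph{J. Comput. System Sci.}, 38(1):86--124, 1989.

\bibitem{FM} B. Farb and D. Margalit. \emph{A Primer on Mapping Class Groups}. Princeton University Press, 2012.

\bibitem{GKL} Y. Gao, S. Kisfaludi-Bak, and R. Lid\'on. Computing the geodesic diameter of portalgons. arXiv:2612.09844, 2026.

\bibitem{HS} J. Hershberger and S. Suri. An optimal algorithm for Euclidean shortest paths in the plane. \emph{SIAM J. Comput.}, 28(6):2215--2256, 1999.

\bibitem{Kir} D. Kirkpatrick. Optimal search in planar subdivisions. \emph{SIAM J. Comput.}, 12(1):28--35, 1983.

\bibitem{KW} S. Kisfaludi-Bak and G. van Wordragen. Fast thick-thin decomposition for sparse spanners on hyperbolic surfaces. arXiv:2608.04585, 2026.

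\bibitem{MMP} J. S. B. Mitchell, D. M. Mount, and C. H. Papadimitriou. The discrete geodesic problem. \emph{SIAM J. Comput.}, 16(4):647--668, 1987.

\bibitem{Prz} P. Przytycki. Arcs intersecting at most once. \emph{Geom. Funct. Anal.}, 25:658--670, 2015.

\bibitem{Sch} Y. Schreiber. An optimal-time algorithm for shortest paths on realistic polyhedra. \emph{Discrete Comput. Geom.}, 43:21--53, 2010.

\bibitem{SS} Y. Schreiber and M. Sharir. An optimal-time algorithm for shortest paths on a convex polytope in three dimensions. \emph{Discrete Comput. Geom.}, 39:500--579, 2008.

\bibitem{Voight} J. Voight. Computing fundamental domains for Fuchsian groups. \emph{J. Th\'eor. Nombres Bordeaux}, 21(2), 2009.

\end{thebibliography}
\end{document}
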